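\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Gr{{\rm Gr}}
\def\SL{{\rm SL}}
\def\Sym{{\rm Sym}}
\def\core{\operatorname{core}}
\def\ct{\operatorname{ct}}
\def\wt{\operatorname{wt}}
\def\Alt{\operatorname{Alt}}
\def\bM{\mathbf M}
\def\bR{\mathbf R}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title[Reverse plane partitions and affine Grassmannians]
{Reverse plane partitions and $K$-homology of affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

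\begin{abstract}
Lam and Pylyavskyy showed that the Schubert basis of the $K$-homology
of Grassmannians consists of weight generating functions of reverse
plane partitions. We extend their theorem to the affine Grassmannian
of $\SL_{k+1}$. Every $K$-$k$-Schur function is the generating
function, for the same weight, of an explicit set of reverse plane
partitions. The formula also holds in torus-equivariant $K$-homology.
In addition, we obtain a lattice rule for the Schur expansion of
$K$-$k$-Schur functions and a valued-set tableau formula for their
conjugates.
\end{abstract}

\maketitle

\section{Introduction}
The ring $\Sym$ of symmetric functions has a basis $\{g_\lambda\}$
dual to the stable Grothendieck polynomials studied by Buch \cite{B}.
In \cite{LP} Lam and Pylyavskyy showed that $g_\lambda$ represents the
ideal sheaf of the boundary of a Schubert variety in the $K$-homology
of a Grassmannian, and that
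\begin{equation}\label{eq:LP}
g_\lambda=\sum_T x^T .
\end{equation}
Here $T$ runs over the reverse plane partitions of shape $\lambda$,
and the exponent of $x_i$ in $x^T$ is the number of columns of $T$
containing $i$.

Fix $n=k+1\ge2$. Lam, Schilling and Shimozono \cite{LSS} identified
the $K$-homology of the affine Grassmannian $\Gr_{\SL_n}$ with
$\Z[h_1,\ldots,h_k]$. The ideal sheaves now correspond to the
{\it $K$-$k$-Schur functions} $g^{(k)}_\lambda$ (see also \cite{Mor}),
which we index by $n$-cores $\lambda$. One has
$g^{(k)}_\lambda=g_\lambda$ when $\lambda_1+\ell(\lambda)\le n$
\cite{BMS}. Thus for each $k$, formula (\ref{eq:LP}) accounts for
finitely many Schubert classes of $\Gr_{\SL_n}$. We extend it to all
of them.

We recall what is known for general $\lambda$. The top degree
component of $g^{(k)}_\lambda$ is a $k$-Schur function, which is a
generating function of strong tableaux \cite{LLMS}. Blasiak, Morse and
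Seelinger \cite{BMS} gave a raising operator formula for
$g^{(k)}_\lambda$, which involves signs. Bai and Guo \cite{BG}
recently proved that $g^{(k)}_\lambda$ is $k$-Schur positive, and so by
\cite{BMPS} it is Schur positive. Ikeda, Shimozono and Yamaguchi
\cite{ISY} defined equivariant versions by means of Demazure
operators. As far as we know, an extension of (\ref{eq:LP}) to these
functions has not appeared before.

Our results are as follows.

\subsection{Reverse plane partitions}
For a partition $\nu$, let $\nu^-$ be the partition with parts
$\max(\nu_r-n,0)$. A {\it block} of a reverse plane partition is a
maximal run of equal entries in a column. A reverse plane partition
$T$ is {\it $k$-bounded} if its shape is $\nu/\nu^-$ for some $\nu$
and at most $k$ blocks end in each row. In Section~\ref{sec:tilings}
we attach to such a $T$ an $n$-core $\core(T)$, by reading its blocks
as a sorting network.

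\begin{theorem}\label{thm:main}
For every $k\ge1$ and every $(k+1)$-core $\lambda$ we have
$$g^{(k)}_\lambda=\sum_{\core(T)=\lambda}x^T,$$
where the sum is over $k$-bounded reverse plane partitions.
\end{theorem}

If $\lambda_1+\ell(\lambda)\le n$, the sum is over all reverse plane
partitions of shape $\lambda$, and we recover (\ref{eq:LP}).

\subsection{Equivariant $K$-homology}
Theorem~\ref{thm:main} is a specialization of
Theorem~\ref{thm:equiv}. That theorem writes the equivariant functions
of \cite{ISY} as sums over the same objects, each with a completely
factored weight. The proof uses the column adding operators of
Section~\ref{sec:ops} and the affine permutations constructed in
Section~\ref{sec:lifts}, and is completed in Section~\ref{sec:khom}.
Another specialization gives the characters of affine Demazure modules
of highest weight $m\Lambda_0$.

\subsection{Schur decomposition}
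In Section~\ref{sec:schur} we show that reverse plane partitions of
any skew shape keep a symmetric and Schur positive generating function
when the effect of their sorting network is prescribed. This refines
the symmetry theorem of \cite{LP} and the Littlewood--Richardson rule
of Galashin \cite{Gal}; a different refinement is given in \cite{GGL}.
It follows that each shape $\nu/\nu^-$ contributes a Schur positive
function to $g^{(k)}_\lambda$, and that the Schur coefficients of
$g^{(k)}_\lambda$ count lattice reverse plane partitions with core
$\lambda$.

\subsection{Valued-set tableaux}
In Section~\ref{sec:vst} we show that $\omega(g^{(k)}_\lambda)$ is
given by the formula of Theorem~\ref{thm:main}, with the valued-set
tableaux of \cite{LP} in place of reverse plane partitions.

\begin{remark}
Several ideas used here have earlier sources. Our operators are a
colored version of the column adding operators of \cite{LP}, and are
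modeled on the Chevalley formula of Pittie and Ram \cite{PR}. A
Demazure recursion is obtained by moving an $R$-matrix through a
transfer matrix, as is usual for colored lattice models \cite{BBBG}.
The $k$-bounded reverse plane partitions with entries at most $m$ are
a form of the cylindric multipartitions which label the crystal
$B(m\Lambda_0)$ in \cite{FLOTW}. The map $\core$ plays a role similar
to that of the level one roof map of \cite{AKT}. None of the results
of \cite{PR,BBBG,FLOTW,AKT} are needed in our proofs.
\end{remark}

\section{$K$-$k$-Schur functions}\label{sec:review}
We draw partitions in English notation. We write $\nu'$ for the
conjugate of $\nu$ and $\ell(\nu)$ for its number of rows. The cell
$a=(r,j)$ in row $r$ and column $j$ has {\it content} $\ct(a)=j-r$. A
{\it reverse plane partition} is a filling of a skew shape with
positive integers, weakly increasing along rows and down columns.

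\subsection{Affine permutations and cores}
Let $W$ be the group of bijections $w:\Z\to\Z$ with $w(j+n)=w(j)+n$
and $\sum_{j=1}^n(w(j)-j)=0$. It is a Coxeter group with generators
$s_i$ for $i\in\Z/n\Z$, where $s_i$ exchanges $j$ and $j+1$ for all
$j\equiv i$. We have $s_iw>w$ if and only if $w^{-1}(i)<w^{-1}(i+1)$.
Define a partition $\kappa(w)$ by
$$w(\Z_{\le0})=\{\kappa(w)_r-r+1\mid r\ge1\}.$$
It is an $n$-core, that is, it has no hook of length $n$. Call $w$
{\it Grassmannian} if $ws_i>w$ for all $i\neq0$. The map $\kappa$
restricts to a bijection from Grassmannian elements to $n$-cores,
which takes Bruhat order to containment (see \cite{LM,LLMS}).

\subsection{Demazure operators}
Let $y_1,\ldots,y_n,q$ be variables. Define $y_j$ for all $j\in\Z$ by
$y_{j+n}=qy_j$, and put
$$b_j=1-y_j,\qquad \rho_j=y_{j+1}/y_j,\qquad
\gamma_j=\prod_{p\ge1}(1-b_jx_p).$$
Note that $\rho_j$ depends only on $j$ modulo $n$. Let $\bar s_i$ be
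the automorphism $y_j\mapsto y_{s_i(j)}$, which fixes $q$ and the
$x_p$. On power series in $x_1,x_2,\ldots$ over
$\Q(y_1,\ldots,y_n,q)$ define
$$s_if=\bar s_i(f)\quad(i\ne0),\qquad
s_0f=\frac{\gamma_0}{\gamma_1}\,\bar s_0(f),\qquad
\partial_if=\frac{s_if-f}{1-\rho_i}.$$
If $s_{i_1}\cdots s_{i_p}$ is a reduced word for the Grassmannian
element with core $\lambda$, put
$$g^{(k)}_\lambda(x|b)=\partial_{i_1}\cdots\partial_{i_p}(1).$$
This does not depend on the reduced word, as will also follow from
Proposition~\ref{prop:rec}. For $q=1$ the $\partial_i$ are the
operators $T_i$ of \cite{ISY}, with $y_j=e^{-a_j}$, and
$g^{(k)}_\lambda(x|b)$ is by definition the {\it $K$-theoretic double
$k$-Schur function}.

\begin{theorem}[{\cite[Theorem 1.1 and the paragraph after it]{ISY}}]
\label{thm:ISY}
At $q=1$ the functions $g^{(k)}_\lambda(x|b)$ represent the ideal
sheaves of the boundaries of Schubert varieties in the
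torus-equivariant $K$-homology of the affine Grassmannian. Setting all
$y_j=1$ gives the $K$-$k$-Schur functions $g^{(k)}_\lambda$ of
\cite{LSS}.
\end{theorem}

\section{Tilings and their cores}\label{sec:tilings}

\subsection{Sorting networks}
A {\it tiling} of a skew shape is a decomposition into {\it blocks},
each a non-empty set of consecutive cells in one column. A block $B$
{\it ends} in the row of its lowest cell, and $\ct(B)$ denotes the
content of that cell. A reverse plane partition $T$ determines a
tiling, whose blocks are the maximal runs of equal entries in the
columns. If $T(B)$ is the entry in $B$, then $x^T=\prod_Bx_{T(B)}$.

The {\it comparator} $\pi_r$ acts on a sequence $z=(z_1,z_2,\ldots)$
by putting $z_r,z_{r+1}$ in weakly decreasing order. For a block $B$
occupying rows $a,a+1,\ldots,r$ let
$\pi_B=\pi_a\pi_{a+1}\cdots\pi_{r-1}$, where the rightmost factor acts
first. A block with one cell gives the identity. Given a tiling $T$,
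list its blocks as $B_1,\ldots,B_p$ so that any two blocks with a
common row appear from left to right, and put
$$\pi_T=\pi_{B_p}\cdots\pi_{B_1}.$$
Blocks with no common row give commuting operators, so $\pi_T$ does
not depend on the list. One may list the blocks column by column. For
a reverse plane partition one may instead list them by increasing
entry, and from left to right for each entry.

\subsection{The core of a tiling}
\begin{definition}
A tiling of $\nu/\nu^-$ is {\it $k$-bounded} if at most $k$ blocks end
in each row.
\end{definition}

The rows of $\nu/\nu^-$ have at most $n$ cells, and exactly the first
$\nu'_n$ of them have $n$ cells. So $T$ is $k$-bounded if and only if
$\pi_r$ occurs as a factor of $\pi_T$ for every $r\le\nu'_n$.

For a sequence $z$ and letters $p_1,\ldots,p_n$, let
$I_\nu(z;p_1,\ldots,p_n)$ be the sequence which has $p_a$ in position
$\nu'_{n+1-a}+a$ for $1\le a\le n$, and has the letters of $z$, in
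order, in the other positions. For a binary word $\beta$ we abbreviate
$I_\nu(\beta;1,\ldots,1)$ to $I_\nu\beta$. The {\it shape} of an
infinite binary word with finitely many ones is the partition whose
$r$-th part is the number of ones after the $r$-th zero.

\begin{definition}\label{def:core}
Let $T$ be a $k$-bounded tiling of $\nu/\nu^-$. Define binary words by
$$\beta^{0}=000\cdots,\qquad \beta^{j+1}=I_\nu\,\pi_T\,\beta^{j}.$$
Then $\core(T)$ is the shape of the first word $\beta^j$ which begins
with $\ell(\nu)$ ones.
\end{definition}

Once such a word is reached, each further step only adds $n$ ones at
the front, so the shape no longer changes. We show in
Section~\ref{sec:lifts} that such a word is always reached, and that
$\core(T)$ is an $n$-core containing $\nu$.

\begin{example}
Let $k=2$ and $\nu=(4,2,1)$, so that $\nu^-=(1)$. The reverse plane
partition
$$T=\begin{matrix}\cdot&2&2&3\\1&2\\1\end{matrix}$$
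is $2$-bounded, with $x^T=x_1x_2^2x_3$ and $\pi_T=\pi_1\pi_2$. The map
$I_\nu$ inserts ones in positions $2,4,6$. Omitting final zeros,
$$\beta^1=010101,\qquad\beta^2=110101101,\qquad
\beta^3=111101101101.$$
Thus $\core(T)=(5,3,1)$.
\end{example}

\section{Column adding operators}\label{sec:ops}
In this section the $y_j$ are independent variables. We keep the
notation $b_j,\rho_j,\gamma_j$, and let $\sigma_j$ exchange $y_j$ and
$y_{j+1}$.

\subsection{Operators on words}
Let $J$ be a finite interval of integers, whose elements we call
{\it sites}. Fix a collection of $|J|$ letters, consisting of $N$
copies of $\infty$ and of distinct non-positive integers. We consider
linear operators on the span of the words $c=(c_j)_{j\in J}$ formed
from this collection. Write $\ip{v,c}$ for the coefficient of $c$ in
$v$.

For $j,j+1\in J$, let $d_j$ put $c_j,c_{j+1}$ in weakly increasing
order. For $j\in J$ define $\varphi_jc$ as follows. Pick up the letter
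at site $j$ and leave $\infty$ in its place. Then visit the sites
$j+1,j+2,\ldots$ in turn. At each, compare the letter being carried
with the letter found there, leave the smaller and carry the larger.
If the letter carried out of $J$ is $\infty$, then $\varphi_jc$ is the
resulting word. Otherwise $\varphi_jc=0$.

Thus $\varphi_jc=c$ if $c_j=\infty$. If $c_j$ is finite, then
$\varphi_j$ moves the first $\infty$ after site $j$ to site $j$, and
gives $0$ if there is no such $\infty$. A finite letter never moves to
the left.

\begin{lemma}\label{lem:rel}
We have $\varphi_ld_j=d_j\varphi_l$ for $l\ne j,j+1$, and
$$\varphi_jd_j=\varphi_j,\qquad d_j\varphi_{j+1}=\varphi_{j+1},\qquad
\varphi_{j+1}d_j=d_j\varphi_j.$$
\end{lemma}
\begin{proof}
The case $l>j+1$ is clear. If $l<j$, consider the letter carried into
site $j$ together with $c_j$ and $c_{j+1}$. For both $\varphi_ld_j$
and $d_j\varphi_l$, the largest of the three is carried on and the
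other two are left in increasing order.

Now let $(c_j,c_{j+1})=(a,a')$. At these two sites $\varphi_j$ leaves
$(\infty,\min(a,a'))$ and carries on $\max(a,a')$, while
$\varphi_{j+1}$ leaves $(a,\infty)$ and carries on $a'$. The three
remaining relations follow.
\end{proof}

For $F=\{j_1<\cdots<j_p\}\subset J$ put
$\varphi_F=\varphi_{j_p}\cdots\varphi_{j_1}$ and
$y^F=y_{j_1}\cdots y_{j_p}$. A non-zero word $\varphi_Fc$ has $\infty$
at every site of $F$, so $\varphi_F=0$ if $|F|>N$. Define
$$A(t)=\sum_{|F|\le N}t^{|F|}(1-t)^{N-|F|}\,y^F\varphi_F,\qquad
R_j=\rho_j+(1-\rho_j)d_j.$$
Since $d_j^2=d_j$, we have $R_j^{-1}=\rho_j^{-1}+(1-\rho_j^{-1})d_j$.
We apply $\sigma_j$ to an operator by applying it to each matrix
entry.

\begin{prop}\label{prop:R}
We have $R_jA(t)=\sigma_j(A(t))\,R_j$.
\end{prop}
\begin{proof}
Write $y,y',\varphi,\varphi',d$ for
$y_j,y_{j+1},\varphi_j,\varphi_{j+1},d_j$. Group the sets $F$ by their
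size and by $F\setminus\{j,j+1\}$. The $\varphi_l$ with $l\neq j,j+1$
commute with $R_j$. So it is enough to prove $R_jX=\sigma_j(X)R_j$ for
$X=yy'\varphi'\varphi$ and for $X=y\varphi+y'\varphi'$. In the first
case $dX=X=Xd$ by Lemma~\ref{lem:rel}. In the second, use
$yR_j=y'+(y-y')d$ to get
\begin{align*}
yR_j\,(y\varphi+y'\varphi')&=yy'(\varphi+\varphi')+y(y-y')\,d\varphi,\\
(y'\varphi+y\varphi')\,yR_j&=yy'(\varphi+\varphi')+y(y-y')\,\varphi'd.
\end{align*}
These agree because $d\varphi=\varphi'd$.
\end{proof}

\begin{corollary}\label{cor:commute}
We have $A(t)A(t')=A(t')A(t)$.
\end{corollary}
\begin{proof}
The commutator $X$ satisfies $R_jX=\sigma_j(X)R_j$ for all $j$. We
show by induction on the number of inversions of $c'$ that
$\ip{Xc,c'}=0$ for all $c$.

Let $c^0$ be the weakly increasing word. Whenever $\varphi_j$ takes a
word to a different word it moves an $\infty$ to the left, so
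$\ip{A(t)c,c^0}=0$ for $c\ne c^0$. Hence $\ip{Xc,c^0}=0$ for all $c$.

Suppose the claim holds for $c'$ and that $c'_j<c'_{j+1}$. Let $c''$
be obtained by exchanging these two letters. Taking the coefficient of
$c'$ in $R_jXc=\sigma_j(X)R_jc$ gives $(1-\rho_j)\ip{Xc,c''}=0$.
\end{proof}

\subsection{Words and reverse plane partitions}
Now take $J=\{1-P,\ldots,Q\}$ and $N=Q$. We identify a word with a
pair $(\mu,z)$, where $\mu$ is a partition with at most $P$ rows and
$Q$ columns. The $j$-th $\infty$ from the left is at site $j-\mu'_j$.
The $r$-th finite letter from the right is then at site $\mu_r-r+1$,
and we call it $z_r$.

Suppose that site $l$ holds a finite letter and that the next $\infty$
is the $j$-th one. Put $r=j-l$. The letters from site $l$ up to this
$\infty$ are $z_r,z_{r-1},\ldots,z_{\mu'_j+1}$. So the definition of
$\varphi_l$ says that
\begin{equation}\label{eq:add}
\varphi_l(\mu,z)=(\mu\cup B,\pi_Bz),
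\end{equation}
where $B$ is the block in column $j$ occupying rows
$\mu'_j+1,\ldots,r$. Note that $\ct(B)=l$.

For a reverse plane partition $T$ of shape $\nu/\mu$ define
\begin{equation}\label{eq:wt}
\wt(T)=\prod_{B}\frac{y_{\ct(B)}\,x_{T(B)}}{1-b_{\ct(B)}x_{T(B)}}\;
\prod_{a\in\nu}\ \prod_{p\ge T(a)}
\frac{1-b_{\ct(a)}x_p}{1-b_{\ct(a)+1}x_p}.
\end{equation}
The first product is over the blocks of $T$. In the second we set
$T(a)=1$ for $a\in\mu$. When all $y_j=1$ we have $\wt(T)=x^T$.

\begin{prop}\label{prop:entries}
Set $x_p=0$ for $p>m$. Then
$$\ip{A(x_m)\cdots A(x_1)(\mu,z),(\nu,z')}
=\gamma_1\cdots\gamma_Q\sum_T\wt(T),$$
where $T$ runs over reverse plane partitions of shape $\nu/\mu$ with
entries at most $m$ and $\pi_Tz=z'$.
\end{prop}
\begin{proof}
First let $m=1$ and $t=x_1$. In the computation of $\varphi_F(\mu,z)$,
call $l\in F$ a {\it jump} if $\varphi_l$ changes the word. By
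(\ref{eq:add}) each jump adds a block, and successive jumps use
strictly increasing columns. So the result has shape $\nu$ exactly
when the jumps are the sites $j-\nu'_j$ for the non-empty columns $j$
of $\nu/\mu$. The result is then $(\nu,\pi_Tz)$, where $T$ is the
filling of $\nu/\mu$ by ones.

The other elements of $F$ form an arbitrary set of sites of letters
$\infty$ which do not move. These are the sites $j-\nu'_j$ with
$\nu'_j=\mu'_j$. Summing over them gives the coefficient
$$\prod_{\nu'_j>\mu'_j}t\,y_{j-\nu'_j}
\prod_{\nu'_j=\mu'_j}(1-b_{j-\nu'_j}t),$$
where $1\le j\le Q$. This equals $\gamma_1\cdots\gamma_Q\wt(T)$,
because the second product in (\ref{eq:wt}) telescopes along column
$j$ to $(1-b_{j-\nu'_j}t)/(1-b_jt)$.

In general, $T$ is the same thing as a chain
$\mu=\nu^0\subset\nu^1\subset\cdots\subset\nu^m=\nu$, where
$\nu^p/\nu^{p-1}$ holds the entries $p$. Apply the case $m=1$ to each
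step, and compute $\pi_T$ by listing the blocks by increasing entry.
\end{proof}

\section{From tilings to affine permutations}\label{sec:lifts}
For a word $c=(c_j)_{j\in\Z}$ of integers define $\tau c$ by
$$(\tau c)_j=c_{j-n}+n.$$
Call $c$ {\it ascending} if every integer occurs in it exactly once,
$c_j=j$ for $j\gg0$, and its positive letters increase from left to
right. Reading the positive letters as $\infty$, we identify ascending
words with pairs $(\mu,z)$ as before. Now $\mu$ is any partition and
$z=(z_1,z_2,\ldots)$ is any arrangement of $\Z_{\le0}$. We write $z-n$
for the result of subtracting $n$ from each letter.

\begin{lemma}\label{lem:shift}
If $\tau c=(\nu,z')$ is ascending, then so is $c$, and
$$c=\bigl(\nu^-,\ I_\nu(z'-n;\,0,-1,\ldots,1-n)\bigr).$$
\end{lemma}
\begin{proof}
The letter $p>0$ of $\tau c$ is at site $p-\nu'_p$ and has $\nu'_p$
non-positive letters to its right. In $c$ it becomes the letter $p-n$
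at site $p-n-\nu'_p$. The letters with $p>n$ show that $c$ is
ascending with shape $\nu^-$. For $1\le a\le n$ the letter $p=n+1-a$
becomes $1-a$, and in $c$ it has $\nu'_p+a-1$ non-positive letters to
its right.
\end{proof}

\begin{definition}
A {\it lift} of a tiling $T$ of $\nu/\nu^-$ is an ascending word
$c=(\nu^-,z)$ such that $\tau c=(\nu,\pi_Tz)$.
\end{definition}

\begin{prop}\label{prop:lift}
A tiling of $\nu/\nu^-$ has a lift if and only if it is $k$-bounded.
The lift $(\nu^-,z)$ is then unique, and the ones of $\beta^j$ are in
the positions $r$ with $z_r>-jn$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:shift}, a lift is an arrangement $z$ of $\Z_{\le0}$
with
$$z=I_\nu(\pi_Tz-n;\,0,-1,\ldots,1-n).$$
For $p\ge0$ let $H^p$ be the binary word with ones in the positions
$r$ where $z_r>-p$. Passing from $z$ to $H^p$ commutes with
comparators. So the equation for $z$ is equivalent to the following
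two conditions:
\begin{enumerate}
\item for $0\le p\le n$, the ones of $H^p$ are in the positions
$\nu'_{n+1-a}+a$ with $1\le a\le p$;
\item $H^{p+n}=I_\nu\pi_TH^p$ for all $p\ge0$.
\end{enumerate}
For any $T$ these conditions define a unique sequence of binary words.
The word $H^p$ has $p$ ones, and $H^{jn}=\beta^j$. Since $I_\nu$ and
$\pi_T$ preserve the entrywise order, $H^p\le H^{p+1}$ by induction.
Let $H$ be the entrywise limit. There is at most one lift, and there
is one exactly when $H$ has no zero.

Put $e=\nu'_n$. The map $I_\nu$ leaves the first $e$ letters in place,
puts a one in position $e+1$, and moves all later letters to the
right. If $T$ is not $k$-bounded, some $\pi_r$ with $r\le e$ does not
occur in $\pi_T$. By induction the first $r$ letters of every $H^p$
are then zero.

Now suppose that $T$ is $k$-bounded and that $H$ has a zero. We have
$H=I_\nu\pi_TH$. Comparators never move the first zero to the left, so
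this zero must be among the first $e$ letters. Since $H_{e+1}=1$,
there is $r\le e$ with $(H_r,H_{r+1})=(0,1)$.

When a comparator $\pi_a$ changes a binary word, it increases the sum
of the first $a$ letters and preserves the other partial sums. The
words $H$ and $\pi_TH$ have the same first $e$ letters. Therefore no
$\pi_a$ with $a\le e$ changes the word during the computation of
$\pi_TH$. The other comparators cannot alter the first $e$ letters or
the one in position $e+1$. So positions $r,r+1$ hold $0,1$ throughout.
But $\pi_r$ occurs in $\pi_T$ and would change these letters, a
contradiction.
\end{proof}

In particular the procedure of Definition~\ref{def:core} terminates.

\begin{prop}\label{prop:w}
Let $c$ be the lift of a $k$-bounded tiling $T$ of $\nu/\nu^-$. There
is a unique $w=w(T)\in W$ with $c_j=w^{-1}(j)$ for all
$j\le-\ell(\nu)$. It satisfies
$$\nu\subset\kappa(w)=\core(T).$$
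\end{prop}
\begin{proof}
The words $c=(\nu^-,z)$ and $\tau c=(\nu,\pi_Tz)$ agree at the sites
$j\le-\ell(\nu)$ and $j>\nu_1$. So there is a unique $f:\Z\to\Z$ with
$f(j+n)=f(j)+n$ which agrees with $c$ for $j\le-\ell(\nu)$. It is
injective because $c$ is, and hence bijective. On a large interval
$(A,B]$ the word $\tau c$ is a rearrangement of $c$. Comparing the
sums of their letters gives
$$\sum_{A-n<j\le A}(c_j-j)=\sum_{B-n<j\le B}(c_j-j)=0.$$
Thus $f\in W$, and we put $w=f^{-1}$ and $\kappa=\kappa(w)$.

For large $j$, the letters of $c$ which are at most $-jn$ occupy the
sites
$$w(\Z_{\le-jn})=\{\kappa_a-a+1-jn\mid a\ge1\}.$$
For $r>\ell(\nu)$ the letter $z_r$ is at site $1-r$. So by
Proposition~\ref{prop:lift} the $a$-th zero of $\beta^j$ is in
position $jn+a-\kappa_a$. As $\beta^j$ has $jn$ ones, exactly
$\kappa_a$ of them follow this zero. Hence $\core(T)=\kappa$.

Finally, let $v(p)$ be the site of the letter $p$ in $c$. Its site in
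$\tau c$ is $v(p-n)+n$. Add the blocks of $T$ to $\nu^-$ column by
column, and from top to bottom in each column. By (\ref{eq:add}) this
obtains $\tau c$ from $c$ by operators $\varphi_l$, so no non-positive
letter moves to the left. Thus $v(p)\le v(p-n)+n$ for all $p\le0$, and
iterating gives
$$v(p-n)+n\le v(p-jn)+jn=w(p)\qquad(p\le0,\ j\gg0).$$
It follows that the $r$-th largest site of a non-positive letter of
$\tau c$ is at most the $r$-th largest element of $w(\Z_{\le0})$. This
says that $\nu_r\le\kappa_r$.
\end{proof}

\begin{corollary}\label{cor:small}
If $\lambda_1+\ell(\lambda)\le n$, the $k$-bounded tilings with core
$\lambda$ are exactly the tilings of the straight shape $\lambda$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:w} only shapes $\nu\subset\lambda$ can occur.
For these $\nu^-=\emptyset$ and every tiling is $k$-bounded. The word
$\beta^1$ has shape $\nu$ and begins with $n-\nu_1\ge\ell(\nu)$ ones,
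so the core is $\nu$.
\end{proof}

\section{$K$-homology of affine Grassmannians}\label{sec:khom}
We return to the variables of Section~\ref{sec:review}, so that
$y_{j+n}=qy_j$.

\begin{theorem}\label{thm:equiv}
For every $n$-core $\lambda$ we have
$$g^{(k)}_\lambda(x|b)=\sum_{\core(T)=\lambda}\wt(T),$$
where the sum is over $k$-bounded reverse plane partitions.
\end{theorem}

It suffices to prove this with $x_p=0$ for $p>m$, where $m$ is
arbitrary. Only reverse plane partitions with entries at most $m$ then
contribute. For any $w\in W$, Grassmannian or not, put
$$Z_w=\sum_{w(T)=w}\wt(T).$$
The sum is finite by Proposition~\ref{prop:w}.

\subsection{A trace formula}
Fix $w\in W$. Choose integers $P\ge\ell(\kappa(w))$ and
$Q\ge\kappa(w)_1+n$ with $P+Q=Ln$ for an integer $L$, and let
$J=\{1-P,\ldots,Q\}$. Call a word in $\Z^J$ {\it good} if its letters
are distinct and its positive letters increase from left to right.
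Replacing positive letters by $\infty$ identifies the good words on a
given set of letters with the words of Section~\ref{sec:ops},
compatibly with the $d_j$. Let $\bM$ be the operator on the span of
$\Z^J$ which acts on good words by $A(x_m)\cdots A(x_1)$ and kills all
other words.

We write words in $\Z^J$ as concatenations of $L$ words of length $n$.
Put
$$C_0=(w^{-1}(1-P-n),\ldots,w^{-1}(-P)),\qquad C_L=(Q-n+1,\ldots,Q).$$
For $C_1,\ldots,C_{L-1}\in\Z^n$ consider the two words
\begin{equation}\label{eq:pair}
c=C_1C_2\cdots C_L,\qquad c'=(C_0+n)(C_1+n)\cdots(C_{L-1}+n).
\end{equation}

\begin{lemma}\label{lem:trace}
There are finitely many pairs (\ref{eq:pair}) in which $c'$ is a
rearrangement of $c$. In such a pair, if $c'$ is good then so is $c$.
Moreover
\begin{equation}\label{eq:trace}
\sum_{C_1,\ldots,C_{L-1}}\ip{\bM c,c'}=\gamma_1\cdots\gamma_Q\,Z_w.
\end{equation}
\end{lemma}
\begin{proof}
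Extend $c$ to a word $\hat c$ on $\Z$ by setting $\hat c_j=w^{-1}(j)$
for $j\le-P$ and $\hat c_j=j$ for $j>Q$. Then $\tau\hat c$ equals $c'$
on $J$ and equals $\hat c$ outside $J$. Suppose that $c'$ is a
rearrangement of $c$. Then any integer $p$ occurs in $\hat c$ as often
as it does in $\tau\hat c$, that is, as often as $p-n$ occurs in
$\hat c$. Large integers occur once, so all integers occur once. This
determines the set of letters of $c$ and proves the first claim.

Since $P\ge\ell(\kappa(w))$, the letters at the sites $j\le-P$ are
non-positive. So the positive letters of $c$ are $1,\ldots,Q$. If $c'$
is good then $\tau\hat c=(\nu,z')$ is ascending. By
Lemma~\ref{lem:shift} so is $\hat c=(\nu^-,z)$, which proves the
second claim.

Only these pairs contribute to (\ref{eq:trace}). By
Proposition~\ref{prop:entries}, the term $\ip{\bM c,c'}$ is
$\gamma_1\cdots\gamma_Q$ times the sum of $\wt(T)$ over the reverse
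plane partitions with lift $\hat c$. These are $k$-bounded and have
$w(T)=w$.

Conversely, suppose that $T$ has shape $\nu/\nu^-$ and $w(T)=w$. Since
$\nu\subset\kappa(w)$, the lift of $T$ agrees with $w^{-1}$ at the
sites $j\le-P$ and with the identity at the sites $j>Q-n$. So it is
$\hat c$ for exactly one choice of $C_1,\ldots,C_{L-1}$.
\end{proof}

\subsection{The Demazure recursion}
\begin{prop}\label{prop:rec}
If $s_iw>w$ then $Z_{s_iw}=\partial_iZ_w$.
\end{prop}
\begin{proof}
Choose $P$ and $Q$ large enough for both $w$ and $s_iw$, with
$-P\equiv Q\equiv i-1$ modulo $n$. Each $C_l$ then begins at a site
congruent to $i$. On the span of $\Z^n$ let $R=\rho_i+(1-\rho_i)d$,
where $d$ puts the first two letters in weakly increasing order. This
operator commutes with adding $n$ to all letters. Let
$\bR=R^{\otimes L}$. Since $\rho_j=\rho_i$ for $j\equiv i$, the
operator $\bR$ acts on good words as the product of the $R_j$ with
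$j\in J$ and $j\equiv i$. Both $\bR$ and $\bR^{-1}$ preserve the span
of the good words. By Proposition~\ref{prop:R} we have
$\bar s_i(\bM)=\bR\bM\bR^{-1}$ on this span.

We claim that for every pair (\ref{eq:pair}),
$$\ip{\bar s_i(\bM)c,c'}=\ip{\bR\bM\bR^{-1}c,c'}.$$
Indeed, both sides vanish unless $c'$ is a good rearrangement of $c$,
and in that case $c$ is good by Lemma~\ref{lem:trace}.

Apply $\bar s_i$ to (\ref{eq:trace}) and expand the product of
operators. We find that $\bar s_i(\gamma_1\cdots\gamma_QZ_w)$ is the
sum of
$$\prod_{l=1}^{L}\ip{R^{-1}C_l,D_l}\cdot
\bigl\langle\bM(D_1\cdots D_L),(E_0+n)\cdots(E_{L-1}+n)\bigr\rangle
\cdot\prod_{l=0}^{L-1}\ip{RE_l,C_l}$$
over $C_1,\ldots,C_{L-1}$ and all $D_l,E_l\in\Z^n$. In a non-zero term
$c'$ is a rearrangement of $c$, so there are finitely many such terms.
For $0<l<L$, summing over $C_l$ gives
$$\sum_{C_l}\ip{RE_l,C_l}\ip{R^{-1}C_l,D_l}=\delta_{E_l,D_l}.$$

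It remains to consider the two ends. The word $C_L$ is increasing, so
$R^{-1}C_L=C_L$ and $D_L=C_L$. Since $s_iw>w$, the first two letters
of $C_0$ increase. So $\ip{RE_0,C_0}$ equals $1$ if $E_0=C_0$, equals
$1-\rho_i$ if $E_0$ is $C_0$ with these two letters exchanged, and
vanishes otherwise. The exchanged word is the word $C_0$ belonging to
$s_iw$. Using (\ref{eq:trace}) for $w$ and for $s_iw$, we obtain
$$\bar s_i(\gamma_1\cdots\gamma_QZ_w)
=\gamma_1\cdots\gamma_Q\bigl(Z_w+(1-\rho_i)Z_{s_iw}\bigr).$$

If $i\ne0$ then $s_i$ preserves $\{1,\ldots,Q\}$, and if $i=0$ it
sends this set to $\{0,2,3,\ldots,Q\}$. In both cases the left hand
side is $\gamma_1\cdots\gamma_Q\,s_iZ_w$. Thus
$s_iZ_w-Z_w=(1-\rho_i)Z_{s_iw}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:equiv} and \ref{thm:main}]
By Proposition~\ref{prop:w}, $w(T)$ can be the identity only if $T$ is
empty. The lift of the empty tiling is the identity word, so
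$Z_{\rm id}=1$. Proposition~\ref{prop:rec} now gives
$Z_w=\partial_{i_1}\cdots\partial_{i_p}(1)$ for every reduced word
$s_{i_1}\cdots s_{i_p}$ of every $w\in W$.

If $w$ is not Grassmannian we may take $i_p\ne0$, so $Z_w=0$. Setting
all $y_j=1$ turns $Z_w$ into a sum of monomials $x^T$, so this sum is
empty. Hence $w(T)$ is Grassmannian for every $k$-bounded reverse
plane partition $T$, and is determined by $\kappa(w(T))=\core(T)$.
This proves Theorem~\ref{thm:equiv}. Theorem~\ref{thm:main} follows by
Theorem~\ref{thm:ISY}.
\end{proof}

\subsection{Demazure characters}
Let $\alpha_i$ be the simple roots of $\widehat{\mathfrak{sl}}_n$,
with indices modulo $n$, and let $\Lambda_0$ be the fundamental weight
of the node $0$. As in (\ref{eq:wt}), we set $T(a)=1$ for
$a\in\nu^-$.

\begin{corollary}
Let $w$ be Grassmannian with core $\lambda$. The Demazure module
$V_w(m\Lambda_0)$ has character
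$$e^{m\Lambda_0}\sum_T\ \prod_{a\in\nu}e^{-(m+1-T(a))\alpha_{\ct(a)}}.$$
The sum is over $k$-bounded reverse plane partitions $T$, of any shape
$\nu/\nu^-$, with entries at most $m$ and $\core(T)\subset\lambda$.
\end{corollary}
\begin{proof}
Put $e^{\alpha_i}=\rho_i$ and $x_1=\cdots=x_m=1$. Then
$\gamma_j=y_j^m$, and $\wt(T)$ becomes the displayed product. Since
$\gamma_0/\gamma_1=e^{-m\alpha_0}$, our $s_i$ is the usual reflection
conjugated by $e^{m\Lambda_0}$. In the same way $1+\partial_i$ becomes
the Demazure operator $(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)$. By
the Demazure character formula \cite[Chapter 8]{Kum}, the character is
$e^{m\Lambda_0}(1+\partial_{i_1})\cdots(1+\partial_{i_p})(1)$ for a
reduced word of $w$. In the $0$-Hecke algebra this product of
operators equals $\sum_{v\le w}\partial_v$. So the character is
$e^{m\Lambda_0}\sum_{v\le w}Z_v$.
\end{proof}

\section{Schur decomposition of $K$-$k$-Schur functions}\label{sec:schur}
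From now on all $y_j=1$. For a skew shape $\nu/\mu$ and sequences
$z,z'$ of distinct non-positive integers, let
$$g_{\nu/\mu}^{z,z'}=\sum_{\pi_Tz=z'}x^T,$$
summed over reverse plane partitions of shape $\nu/\mu$. Summing over
$z'$ gives the skew function $g_{\nu/\mu}$ of \cite{LP}.

Write $x^T=x^{\chi(T)}$, and let $T_{\ge j}$ be the part of $T$ in
columns $j,j+1,\ldots$. Call $T$ {\it lattice} if $\chi(T_{\ge j})$ is
weakly decreasing for every $j$. The cancellation in the next proof
follows Stembridge \cite{Ste}.

\begin{theorem}\label{thm:refined}
The series $g_{\nu/\mu}^{z,z'}$ is a symmetric function. It equals
$\sum_Ts_{\chi(T)}$, summed over the lattice reverse plane partitions
of shape $\nu/\mu$ with $\pi_Tz=z'$.
\end{theorem}
\begin{proof}
Symmetry follows from Proposition~\ref{prop:entries} and
Corollary~\ref{cor:commute}. Work in $m$ variables. Let
$\delta=(m-1,\ldots,1,0)$ and let $\Alt$ denote antisymmetrization. By
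symmetry,
$$\Alt(x^\delta)\,g_{\nu/\mu}^{z,z'}
=\sum_{\pi_Tz=z'}\Alt(x^{\delta+\chi(T)}).$$
By the bialternant formula it suffices to show that the non-lattice
terms sum to zero.

Let $T$ be any non-lattice reverse plane partition of shape $\nu/\mu$.
Let $j$ be largest such that $\chi=\chi(T_{\ge j})$ is not weakly
decreasing, and let $i$ be smallest with $\chi_i<\chi_{i+1}$. Then
$\chi_{i+1}=\chi_i+1$, and column $j$ contains $i+1$ but not $i$. The
cells to the left of column $j$ with entry $i$ or $i+1$ form a skew
shape $D$. Since column $j$ has no entry $i$, we may replace $T|_D$ by
any reverse plane partition $U$ of shape $D$ with entries in
$\{i,i+1\}$. The result is a reverse plane partition with the same
$j$, $i$ and $D$. These replacements divide the non-lattice reverse
plane partitions into classes.

To compute $\pi_T$, list first the blocks to the left of column $j$,
by increasing entry, and then the other blocks. This shows that
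$\pi_T=\pi''\pi_U\pi'$, where $\pi'$ and $\pi''$ are constant on the
class. So the sum of $x^U$ over the members of the class with
$\pi_Tz=z'$ is
$$\sum_{z''\,:\,\pi''z''=z'}g_D^{\pi'z,\,z''}(x_i,x_{i+1}),$$
which is symmetric in $x_i$ and $x_{i+1}$. The remaining factor
$x^{\delta+\chi(T)}/x^U$ is constant on the class, and its exponents
of $x_i$ and $x_{i+1}$ are $\delta_i+\chi_i=\delta_{i+1}+\chi_{i+1}$.
Hence $\Alt$ kills the contribution of each class.
\end{proof}

Fix a partition $\nu$ and an $n$-core $\lambda$, and group the
$k$-bounded tilings of $\nu/\nu^-$ with core $\lambda$ according to
their lifts. If $c=(\nu^-,z)$ is one of these lifts and
$\tau c=(\nu,z')$, then by Propositions~\ref{prop:lift} and
\ref{prop:w}
\begin{equation}\label{eq:group}
\text{the group of $c$ consists of all tilings $T$ of $\nu/\nu^-$ with
$\pi_Tz=z'$.}
\end{equation}

\begin{theorem}\label{thm:schur}
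For every $n$-core $\lambda$ we have
$$g^{(k)}_\lambda=\sum_Ts_{\chi(T)},$$
summed over the $k$-bounded lattice reverse plane partitions with core
$\lambda$. The same rule gives the Schur expansion of the contribution
of each shape $\nu/\nu^-$ to Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:refined} to each group (\ref{eq:group}) and use
Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:311}
Let $k=2$. The lattice reverse plane partitions with core $(3,1,1)$
are
$$\begin{matrix}1&1\\1\\2\end{matrix}\qquad\quad
\begin{matrix}1&1\\2\\3\end{matrix}\qquad\quad
\begin{matrix}1&1&1\\1\\1\end{matrix}\qquad\quad
\begin{matrix}1&1&1\\1\\2\end{matrix}$$
so $g^{(2)}_{311}=s_{21}+s_{211}+s_3+s_{31}$. In the same way,
\begin{gather*}
g^{(2)}_{11}=s_1+s_{11},\qquad g^{(2)}_{31}=s_2+s_{21}+s_3,\\
g^{(2)}_{211}=s_1+2s_{11}+s_{111}+s_2+s_{21}.
\end{gather*}
Recall that the subscripts of $g^{(2)}$ are $3$-cores.
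\end{example}

\begin{remark}
Theorem~\ref{thm:main} has no positive analogue for the skew functions
defined by the coproduct. By Example~\ref{ex:311}, the coefficient of
$t$ in $g^{(2)}_{311}(t,x_1,x_2,\ldots)$ is
$$g^{(2)}_{211}+g^{(2)}_{31}-g^{(2)}_{11}.$$
In particular, removing one variable at a time in the basis
$\{g^{(k)}_\lambda\}$ does not lead to a positive formula, although it
does for $\{g_\lambda\}$.
\end{remark}

\section{Valued-set tableaux}\label{sec:vst}
Following \cite{LP}, a {\it valued-set tableau} is a filling of a skew
shape with positive integers, strictly increasing along rows and
weakly increasing down columns, together with a tiling such that the
entries are constant on each block. Its weight is
$x^T=\prod_Bx_{T(B)}$. The operator $\pi_T$, the property of being
$k$-bounded, and the core are those of its tiling. Let $\omega$ be the
involution of $\Sym$ with $\omega(s_\lambda)=s_{\lambda'}$.

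\begin{theorem}
For every $n$-core $\lambda$ we have
$\omega(g^{(k)}_\lambda)=\sum_Tx^T$, summed over the $k$-bounded
valued-set tableaux with core $\lambda$.
\end{theorem}
\begin{proof}
We use the conjugation argument of \cite{FG,LP}. In the setting of
Proposition~\ref{prop:entries}, let $u_jc=\varphi_jc$ if $c_j$ is
finite and $u_jc=0$ otherwise. Then $u_j^2=0$. The proof of that
proposition shows that
$$A(t)=(1+tu_Q)\cdots(1+tu_{1-P})$$
when all $y_j=1$. Therefore
$$A^*(t):=A(-t)^{-1}=(1+tu_{1-P})\cdots(1+tu_Q).$$
By Corollary~\ref{cor:commute} there is a ring homomorphism $\theta$
from $\Sym$ to operators with $\sum_p\theta(h_p)t^p=A(t)$. It
satisfies $\sum_p\theta(e_p)t^p=A^*(t)$. The Cauchy identities give
$$\prod_pA(x_p)=\sum_\eta s_\eta(x)\,\theta(s_\eta),\qquad
\prod_pA^*(x_p)=\sum_\eta s_{\eta'}(x)\,\theta(s_\eta).$$
Hence
$\omega(g^{z,z'}_{\nu/\mu})=\ip{\cdots A^*(x_2)A^*(x_1)(\mu,z),(\nu,z')}$.

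By (\ref{eq:add}), a term of $A^*(t)$ adds blocks of strictly
decreasing content, and so in weakly decreasing columns. These blocks
tile a vertical strip, and every tiling of every vertical strip that
can be added inside the rectangle arises once. So
$\omega(g^{z,z'}_{\nu/\mu})$ is the sum of $x^T$ over the valued-set
tableaux of shape $\nu/\mu$ with $\pi_Tz=z'$. Now sum over the groups
(\ref{eq:group}) and use Theorem~\ref{thm:main}.
\end{proof}

All of our arguments are specific to type $A$.

\begin{problem}
Find analogues of Theorem~\ref{thm:main} for the affine Grassmannians
of the symplectic and orthogonal groups.
\end{problem}

\end{document}
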